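\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}

\title{The Second-Order Term in Extremal Distances\\ for Subtree Transfer Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under each of the operations $TBR$, $SPR$ and $rSPR$, the space of binary trees with $n$ labelled leaves is known to have diameter and radius $n-\Theta(\sqrt n)$. We show that for $TBR$ and for $rSPR$ the diameter is $n-(c+o(1))\sqrt n$ for a constant $c$, with $\sqrt{2/3}\le c\le 2/\sqrt3$ for $TBR$ and $1/\sqrt2\le c\le 1$ for $rSPR$. For all three operations this improves both the upper and the lower bound on the diameter. We also improve both bounds on the radius, and find that the $TBR$-diameter exceeds the $TBR$-radius by $\Theta(\sqrt n)$. The main tool is a rounding lemma for fractional agreement forests.
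\end{abstract}

\section{Introduction}

Phylogenetic trees are often compared by counting the subtree transfer moves needed to pass from one to the other. It is natural to ask how large this count can be. Write $D_\chi(n)$ and $R_\chi(n)$ for the diameter and radius of the space of binary trees with $n+1$ leaves under the operation $\chi$ (definitions follow). Allen and Steel \cite{allen} showed that $D_{SPR}(n)$ grows linearly. Ding, Gr\"unewald and Humphries \cite{ding} found the order of the second term, by proving
$$ n-2\sqrt n-O(1)\le D_{TBR}(n)\le D_{SPR}(n)\le n-\tfrac12\sqrt n+O(1). $$
Atkins and McDiarmid \cite{atkins} showed that the diameter and the radius are $n-\Theta(\sqrt n)$ for all three standard operations. Their explicit bounds are
\begin{equation}\label{eq:old}
n-6\sqrt n\le R_{TBR}(n)\le D_{rSPR}(n)< n-\tfrac{1}{6\sqrt3}\sqrt n .
\end{equation}
We know of no later improvement to the constants $2$ and $\frac12$ for any of the operations.

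We prove here that $(n-D_\chi(n))/\sqrt n$ converges for $TBR$ and for $rSPR$, and we locate each limit within a factor $\sqrt2$ [Theorem~\ref{thm:diameter}]. In particular, neither bound of \cite{ding} has the right constant. We also narrow the range for the radius, by enough to separate it from the diameter in the case of $TBR$ [Theorem~\ref{thm:radius}].

The notation, and the device of cutting two trees into pieces and intersecting the pieces, come from \cite{atkins,ding}. The linear program that we use is the relaxation of Olver et al.\ \cite{olver} for rooted trees and of Frohn, Kelk and Vychytilova \cite{frohn} for unrooted trees, with the singleton parts eliminated. Our rounding lemma is in the spirit of Haxell and R\"odl \cite{haxell}, though its proof is elementary. The area estimates are related to the diamond packings used for permutations by Bevan, Homberger and Tenner \cite{bevan}.

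\subsection{Binary Trees}

Let $X=[n]\cup\{0\}$, where $n\ge2$. We write $\B(X)$ for the set of trees whose leaves are labelled bijectively by $X$ and whose other vertices, the \emph{tree vertices}, have degree $3$. The leaf $0$ is the \emph{root}, and the words `below', `child' and `top' refer to it. From now on a \emph{label} means an element of $[n]$.

For $A\in\B(X)$ and $S\subseteq X$, the \emph{span} $A|S$ is the smallest subtree containing the leaves in $S$. Suppressing its vertices of degree $2$ gives $A/S$. The symbol $\equiv$ denotes isomorphism of leaf-labelled trees. For $Y\subseteq[n]$ we put $A_Y=A/(Y\cup\{0\})$.

In constructions, $(T_1,T_2)$ denotes a new top vertex with the two subtrees $T_1,T_2$ below it, and
$$\langle T_1,\dots,T_m\rangle=(\cdots((T_1,T_2),T_3),\dots,T_m).$$
The root is attached to the top vertex of the finished tree. If every $T_i$ is a single leaf then the result is a \emph{caterpillar}.

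\subsection{Tree Metrics}

A \emph{tree bisection and reconnection} ($TBR$) deletes an edge, suppresses vertices of degree $2$, and joins the two components by a new edge so as to form a tree in $\B(X)$. It is a \emph{subtree prune and regraft} ($SPR$) if one component keeps its point of attachment. It is a \emph{rooted} $SPR$ ($rSPR$) if the component without the root does so. Let $d_\chi(A,B)$ be the least number of $\chi$ moves taking $A$ to $B$, and let
$$ D_\chi(n)=\max_{A,B\in\B(X)}d_\chi(A,B),\qquad R_\chi(n)=\min_{A\in\B(X)}\ \max_{B\in\B(X)}d_\chi(A,B).$$
Clearly $d_{TBR}\le d_{SPR}\le d_{rSPR}$, so the diameters and the radii are ordered in the same way.

An \emph{unrooted agreement forest} of $A$ and $B$ is a partition of $X$ whose parts have disjoint spans in $A$ and disjoint spans in $B$, and in which every part $L$ satisfies $A/L\equiv B/L$. For a \emph{rooted agreement forest} we require $A/(L\cup\{0\})\equiv B/(L\cup\{0\})$ instead.

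\begin{thm}[Allen and Steel \cite{allen}; Bordewich and Semple \cite{bordewich}]\label{thm:forest}
The least number of parts in an unrooted agreement forest of $A$ and $B$ is $d_{TBR}(A,B)+1$. The least number in a rooted agreement forest is $d_{rSPR}(A,B)+1$.
\end{thm}

Both statements are also proved in this notation in \cite{atkins}.

\subsection{Main Theorems}

\begin{thm}\label{thm:diameter}
For each $\chi\in\{TBR,rSPR\}$ there is a constant $c_\chi$ such that
$$ D_\chi(n)=n-(c_\chi+o(1))\sqrt n. $$
These constants satisfy
$$ \sqrt{2/3}\le c_{TBR}\le 2/\sqrt3 \qquad\text{and}\qquad 1/\sqrt2\le c_{rSPR}\le 1. $$
Moreover, for every $n\ge2$,
$$ D_{TBR}(n)\ge n-2\big\lceil\sqrt{n/3}\,\big\rceil-1\qquad\text{and}\qquad D_{rSPR}(n)\ge n-\lceil\sqrt n\,\rceil-1. $$
\end{thm}

The upper bounds on the diameters come from Lemmas~\ref{lem:round} and~\ref{lem:area}, and the lower bounds from Lemmas~\ref{lem:rooted} and~\ref{lem:unrooted}. Convergence is proved in Section~\ref{sec:limit}, which also gives a formula for $c_\chi$ as an infimum.

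\begin{thm}\label{thm:radius}
We have
$$ n-2\sqrt n-2\le R_{TBR}(n)\le n-\big(\sqrt{3/2}-o(1)\big)\sqrt n $$
and $R_{rSPR}(n)\le n-(1-o(1))\sqrt n$. Hence $D_{TBR}(n)-R_{TBR}(n)>0.07\sqrt n$ for all large $n$.
\end{thm}

The bounds here come from Lemmas~\ref{lem:round}, \ref{lem:caterpillar} and~\ref{lem:radius}. The last assertion then follows from Theorem~\ref{thm:diameter}, since $\sqrt{3/2}-2/\sqrt3>0.07$. The table lists, with endpoints rounded outwards, the resulting interval for every limit point of the normalised second term.
$$\begin{array}{c|c|c}
\chi & (n-D_\chi(n))/\sqrt n & (n-R_\chi(n))/\sqrt n\\ \hline
TBR & [0.816,\ 1.155] & [1.224,\ 2]\\
SPR & [0.707,\ 1.155] & [1,\ 2]\\
rSPR & [0.707,\ 1] & [1,\ 2]
\end{array}$$

We have not determined either constant $c_\chi$ exactly. We conjecture that $c_{rSPR}=1$. Nor do we prove convergence for the $SPR$-diameter or for the radii.

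\section{Fractional Agreement Forests}

In this section $\chi$ is either $TBR$ or $rSPR$. Only the parts with more than one element save any moves, so we concentrate on them.

\begin{defn}
Let $A,B\in\B(X)$. A set $L\subseteq[n]$ with $|L|\ge2$ is \emph{compatible} if $A/L\equiv B/L$ (when $\chi=TBR$), or if $A_L\equiv B_L$ (when $\chi=rSPR$).

A \emph{fractional packing} $f$ gives each compatible set a mass $f(L)\ge0$ so that, for each vertex of $A$ or $B$, the sets whose span contains that vertex have total mass at most $1$. Its \emph{value} is $\sum_L(|L|-1)f(L)$. It is a \emph{packing} if every mass is $0$ or $1$.

Let $g_\chi(A,B)$ and $g^*_\chi(A,B)$ be the largest values of a packing and of a fractional packing. We omit $\chi$ when it is clear or irrelevant.
\end{defn}

Every pair of labels is compatible, and so is every triple when $\chi=TBR$. Any subset of a compatible set is compatible, provided that it has at least two elements.

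Adding singletons to a packing of value $v$ gives an agreement forest with $n+1-v$ parts. Conversely, removing $0$ from its part in an agreement forest lowers $\sum(|L|-1)$ by at most $1$. So by Theorem~\ref{thm:forest},
\begin{equation}\label{eq:dist}
n-g_\chi(A,B)-1\le d_\chi(A,B)\le n-g_\chi(A,B).
\end{equation}

A packing for $A_Y$ and $B_Y$, fractional or not, is also one for $A$ and $B$. Indeed, $A|(Y\cup\{0\})$ is a subdivision of $A_Y$, and a span that contains a subdividing vertex contains both ends of the subdivided edge. In particular, deleting labels cannot increase $g$.

\begin{defn}
A \emph{cover} gives a weight $w(v)\ge0$ to each tree vertex of $A$ and of $B$ so that
$$ w(A|L)+w(B|L)\ge|L|-1\quad\text{for every compatible }L, $$
where $w(S)$ denotes the total weight of the tree vertices in $S$.
\end{defn}

The packing constraint at a leaf follows from the one at its neighbour. Hence, by linear programming duality, $g^*(A,B)$ is the least total weight $w(A)+w(B)$ of a cover.

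\begin{lem}\label{lem:cut}
Let $f$ be a fractional packing and let $e$ be an edge of $A$ or $B$. By replacing some sets with subsets, and losing at most $1$ in value, we can arrange that no set of positive mass has $e$ in its span. If $f$ is a packing then so is the result.
\end{lem}
\begin{proof}
The sets whose span contains $e$ have total mass at most $1$. Split each such $L$ into the two subsets on either side of $e$, give each subset the mass of $L$, and discard singletons. The split corresponds to an edge of $A/L\equiv B/L$, so the two subsets have disjoint spans in both trees. Thus the constraints still hold, and splitting $L$ lowers the value by $f(L)$.
\end{proof}

The next lemma is a weighted form of the subdivision used in \cite{atkins,ding}.

\begin{lem}\label{lem:divide}
Let $F$ be a subtree of a tree in $\B(X)$, and let $a>0$. Suppose that the labels in $F$ carry masses in $[0,a]$ with total $M$. Then we can delete at most $2M/a$ edges of $F$ so that every component has mass at most $a$.
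\end{lem}
\begin{proof}
While the top component has mass greater than $a$, take a lowest vertex in it with mass greater than $a$ below it. This vertex has at most two children, so one of them heads a subtree with mass in $(a/2,a]$. Cut that subtree off.
\end{proof}

We now show that a lower bound on $g^*$ of order $\sqrt n$ passes to $g$ with the same constant, provided that it holds for all restrictions of the two trees.

\begin{lem}[Rounding Lemma]\label{lem:round}
For all $\alpha,\beta,\varepsilon>0$ there is an $n_0$ with the following property. If $n\ge n_0$ and $A,B\in\B(X)$ satisfy
$$ g^*(A_Y,B_Y)\ge\alpha\sqrt{|Y|}-\beta\quad\text{for all }Y\subseteq[n]\text{ with }|Y|\ge2, $$
then $g(A,B)\ge(\alpha-\varepsilon)\sqrt n$.
\end{lem}
\begin{proof}
Fix $\eta\in(0,\frac14)$ and put $\Lambda=2\alpha/\eta^2$. By \eqref{eq:old} and \eqref{eq:dist}, there is an integer $T\ge1$ such that any two trees with more than $T$ labels have $g\ge\Lambda$. Set
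$$ K=\lceil 64\Lambda/\eta\rceil+1,\qquad \pi=\frac1{2^KT},\qquad \delta=\Big(\frac{\eta\pi}{T}\Big)^2. $$
These numbers depend only on $\alpha$ and $\eta$. We take $n$ large in terms of them.

By Lemma~\ref{lem:divide}, we can delete at most $2\eta\sqrt n$ edges from each tree so that each component holds at most $\sqrt n/\eta$ labels. Call these components \emph{pieces}; each tree has at most $3\eta\sqrt n$ of them. A \emph{cell} is the set of labels common to a piece of $A$ and a piece of $B$. It is \emph{large} if it has more than $T$ labels, and \emph{small} otherwise.

\medskip\noindent\textbf{Step 1: large cells.}
Suppose that the large cells hold at least $\eta n$ labels. Take a maximal family of large cells in which no two share a piece, and let $s$ be its size. Every large cell lies in one of the $2s$ pieces used, so $2s\sqrt n/\eta\ge\eta n$. Each cell in the family has a packing of value at least $\Lambda$, with spans inside its own two pieces. Together these give
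$$g(A,B)\ge s\Lambda\ge\alpha\sqrt n.$$
So we may assume that the large cells hold fewer than $\eta n$ labels.

\medskip\noindent\textbf{Step 2: a well spread fractional packing.}
Choose a fractional packing $f$ of largest value $V$ subject to the following conditions:
\begin{itemize}
\item[(a)] each set of positive mass lies in a small cell;
\item[(b)] the sets in any one piece contribute at most $\Lambda$ to the value;
\item[(c)] the sets in any one cell contribute at most $\delta$ to the value;
\item[(d)] $V\le\alpha\sqrt n$.
\end{itemize}
We claim that
\begin{equation}\label{eq:V}
V\ge\alpha(1-3\eta)\sqrt n-4\eta\sqrt n-\beta .
\end{equation}
We may suppose that (d) is strict. At most $2V/\Lambda$ pieces give equality in (b), and they hold at most $2\alpha n/(\eta\Lambda)=\eta n$ labels. At most $V/\delta$ cells give equality in (c), and they hold at most $T\alpha\sqrt n/\delta\le\eta n$ labels. Let $Y$ consist of the labels outside these pieces, these cells and the large cells. Then $|Y|\ge(1-3\eta)n$.

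Take an optimal fractional packing for $A_Y$ and $B_Y$, and apply Lemma~\ref{lem:cut} to every deleted edge. This gives a fractional packing $f_1$ whose sets lie in $Y$, each within one cell, and whose value is at least the right side of \eqref{eq:V}. For small $t>0$ the fractional packing $(1-t)f+tf_1$ satisfies (a)--(d). By the choice of $f$, the value of $f_1$ is at most $V$. This proves \eqref{eq:V}.

From now on we consider only sets $L$ with $f(L)>0$.

\medskip\noindent\textbf{Step 3: zones and types.}
Give each label $x$ the mass $\sum_{L\ni x}f(L)$. By (c), this is at most $\delta\le\eta$. By (b) and the inequality $|L|\le2(|L|-1)$, the labels in any piece $F$ have total mass at most $2\Lambda$. So by Lemma~\ref{lem:divide}, some set of at most $4\Lambda/\eta$ edges divides $F$ into components of mass at most $\eta$.

Let $S$ consist of the ends of these edges, together with the vertices of degree $3$ in the smallest subtree containing those ends. Then $|S|\le16\Lambda/\eta$. The \emph{zones} of $F$ are the single vertices of $S$ and the components of $F-S$. There are at most $4|S|+1\le K$ of them.

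A component $Z$ of $F-S$ has mass at most $\eta$. It has at most two neighbours in $S$, because the three paths between three such neighbours would meet at a vertex of $Z$, and that vertex would belong to $S$. A span in $F$ that meets $Z$ either has a leaf in $Z$, or else passes through $Z$ and contains both neighbours. Therefore, for every zone, the sets whose span meets it have total mass at most $1+\eta$.

The \emph{type} of $L$ in $A$ is the set of zones met by $A|L$, and its type in $B$ is defined likewise. Each piece has at most $2^K$ types. Put $f'=f/(1+\eta)$, and let $p_\sigma$ be the total $f'$-mass of the sets of type $\sigma$. Contracting the zones of a piece gives a tree in which the types are subtrees, and $\sum_{\sigma\ni Z}p_\sigma\le1$ for every zone $Z$.

List the types in a piece by increasing depth of their top zone. Any earlier type that meets $\sigma$ contains the top zone of $\sigma$. So we can assign to the types in turn sets $I_\sigma\subseteq[0,1]$ of measure $p_\sigma$, in such a way that types which meet receive disjoint sets. Pick a uniformly random point of $[0,1]$, and call $\sigma$ \emph{chosen} if $I_\sigma$ contains it. Do this independently for every piece of both trees. Then $\sigma$ is chosen with probability $p_\sigma$, and the chosen types are pairwise disjoint.

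\medskip\noindent\textbf{Step 4: matching the chosen types.}
Discard every set that has a type $\sigma$ with $p_\sigma<\pi$. There are at most $2^K\cdot6\eta\sqrt n$ types, and each set has at most $T$ labels. So the value of $f'$ falls by at most $6\eta\sqrt n$. We leave the numbers $p_\sigma$ unchanged.

For a remaining set $L$ with types $\sigma$ and $\tau$, put
$$ z(L)=\begin{cases} f'(L)/(p_\sigma p_\tau)&\text{if $\sigma$ and $\tau$ are both chosen,}\\ 0&\text{otherwise.}\end{cases} $$
Then $\E[z(L)]=f'(L)$. Let $N_\sigma$ be the sum of $z(L)$ over the remaining sets of type $\sigma$.

Condition on $\sigma$ being chosen. Then $N_\sigma$ has mean at most $1$, and it is a sum of independent terms, one for each piece of the other tree. By (c), each term lies in $[0,\delta/\pi^2]$. So the conditional variance is at most $\delta/\pi^2=(\eta/T)^2$. Removing the conditioning, we obtain
$$ \E[(N_\sigma-1)_+]\le p_\sigma\,\eta/T, $$
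where $u_+=\max(u,0)$. Also $\sum_\sigma p_\sigma\le2V\le2\alpha\sqrt n$, where the sum is over the types of both trees.

Now decrease the numbers $z(L)$ until $N_\sigma\le1$ for every $\sigma$. This lowers $\sum(|L|-1)z(L)$ by at most $T\sum_\sigma(N_\sigma-1)_+$, whose mean is at most $2\alpha\eta\sqrt n$. So for some outcome we are left with
\begin{equation}\label{eq:final}
\sum_L(|L|-1)z(L)\ge\frac V{1+\eta}-6\eta\sqrt n-2\alpha\eta\sqrt n .
\end{equation}

Form the bipartite multigraph whose vertices are the chosen types, with an edge of weight $|L|-1$ for each set $L$ having $z(L)>0$. Then $z$ is a fractional matching in this multigraph. The bipartite matching polytope is integral, so some matching has weight at least the left side of \eqref{eq:final}. The sets in this matching have disjoint types in both trees, so they form a packing. By \eqref{eq:V} and \eqref{eq:final}, the lemma follows on taking $\eta$ small enough.
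\end{proof}

\section{Upper Bound for the Diameter}

In view of Lemma~\ref{lem:round}, we need to show that every cover is heavy. We do so by integrating over $A$ the following inequality for $B$.

\begin{lem}\label{lem:onetree}
Let $k\in\{2,3\}$. Let the tree vertices of $B$ have non-negative weights $w$ with total $H$, and let $r:[n]\to[0,\rho]$. Suppose that $w(B|L)\ge\sum_{x\in L}r(x)$ for every $k$-set $L$ on which $r$ is positive. Then
$$ \sum_{x\in[n]}r(x)\le\begin{cases}H+\rho&\text{if }k=2,\\[2pt] \frac43H+2\rho&\text{if }k=3.\end{cases} $$
\end{lem}
\begin{proof}
Consider only the labels with $r(x)>0$. While at least $k$ of them remain, take a lowest vertex with at least $k$ of them below it. It has at most $2k-2$ below it. Record the $k$ of these with the largest values of $r$, and remove the subtree headed by this vertex.

The recorded set carries all of the removed $r$-value if $k=2$, and at least three quarters of it if $k=3$. The recorded sets have disjoint spans, so their total $r$-value is at most $H$. At most $k-1$ labels remain at the end.
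\end{proof}

\begin{lem}\label{lem:area}
For all $A,B\in\B(X)$,
$$ g^*_{rSPR}(A,B)\ge\sqrt{n/2}-1\qquad\text{and}\qquad g^*_{TBR}(A,B)\ge\sqrt{2n/3}-\tfrac53 . $$
\end{lem}
\begin{proof}
Take $(k,\rho)=(2,\frac12)$ for $rSPR$, and $(k,\rho)=(3,\frac23)$ for $TBR$. In both cases every $k$-set is compatible and $k\rho=k-1$. Let $w$ be a cover, and put $W=w(A)$ and $H=w(B)$.

Give the root of $A$ the auxiliary weight $w(0)=\rho$. Order the two children of each tree vertex of $A$, and regard the only child of the root as its first. Let $\Omega$ be the set of pairs $(u,s)$ such that $u$ is the root or a tree vertex of $A$, and $0\le s\le w(u)$. This is a disjoint union of intervals of total length $W+\rho$.

Fix $(u,s)\in\Omega$. For a label $x$ below $u$, let $h(x)$ be the total weight strictly between $x$ and $u$, and put
$$ d(x)=\begin{cases}h(x)+s&\text{if $x$ is in the first subtree below $u$,}\\ h(x)+w(u)-s&\text{if $x$ is in the second.}\end{cases} $$
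Thus the two subtrees traverse the interval of $u$ in opposite directions. Put $r(x)=(\rho-d(x))_+$ for $x$ below $u$, and $r(x)=0$ for all other labels.

Let $L$ be a $k$-set on which $r$ is positive. The span $A|L$ lies in the union of the paths from $L$ up to $u$. It contains $u$ only if $L$ meets both subtrees below $u$, and then two of the terms $d(x)$ contribute $s$ and $w(u)-s$. Hence $w(A|L)\le\sum_{x\in L}d(x)$, and so
$$ w(B|L)\ge k-1-\sum_{x\in L}d(x)=\sum_{x\in L}r(x). $$
Thus Lemma~\ref{lem:onetree} applies at every point of $\Omega$.

Now fix $x$ and let $(u,s)$ vary, with $u$ above $x$. Then $d(x)$ runs once through an interval that starts at $0$ and has length at least $\rho$. Therefore $\int_\Omega r(x)=\rho^2/2$. Integrating the conclusion of Lemma~\ref{lem:onetree} over $\Omega$ gives
$$ \frac n8\le\Big(W+\frac12\Big)\Big(H+\frac12\Big)\quad\text{if }k=2,\qquad
\frac n6\le\Big(W+\frac23\Big)(H+1)\quad\text{if }k=3. $$
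The inequality between arithmetic and geometric means now gives the stated bounds on $W+H$.
\end{proof}

Lemma~\ref{lem:area} applies equally to all restrictions $A_Y,B_Y$. So Lemma~\ref{lem:round} and \eqref{eq:dist} give
$$ D_{rSPR}(n)\le n-\big(1/\sqrt2-o(1)\big)\sqrt n,\qquad D_{TBR}(n)\le n-\big(\sqrt{2/3}-o(1)\big)\sqrt n, $$
which are the upper bounds on the diameters in Theorem~\ref{thm:diameter}.

\begin{ex}
Forests whose parts have size at most $2$ cannot do better than $1/\sqrt2$. Take the $n=2m^2$ labels $(i,j,t)$ with $i,j\in[m]$ and $t\in\{1,2\}$. Let $A=\langle P_1,\dots,P_m\rangle$, where $P_i$ holds the labels with first coordinate $i$, split at its top vertex according to $t$. Define $B=\langle Q_1,\dots,Q_m\rangle$ in the same way using the second coordinate. For any pair of labels, the two spans together contain at least two of the $2m$ top vertices of the $P_i$ and $Q_j$. So a packing contains at most $m=\sqrt{n/2}$ pairs.
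\end{ex}

\section{Upper Bound for the Radius}

When $A$ is a caterpillar, its weights lie along a line, and we can integrate in both directions from each label.

\begin{lem}\label{lem:caterpillar}
If $A\in\B(X)$ is a caterpillar, then for every $B\in\B(X)$,
$$ g^*_{rSPR}(A,B)\ge\sqrt n-\tfrac52\qquad\text{and}\qquad g^*_{TBR}(A,B)\ge\sqrt{3n/2}-3. $$
\end{lem}
\begin{proof}
Let $w$ be a cover, and put $W=w(A)$ and $H=w(B)$. Represent the tree vertices of $A$, in their order along the path they form, by consecutive subintervals of $[0,W]$ with lengths equal to their weights. Let $J_x$ be the interval representing the neighbour of the label $x$, and let $w_x$ be its length. Each tree vertex is adjacent to at most two labels, so $\sum_xw_x\le2W$.

For $t\in\mathbb R$, let $d(x)$ be the greatest distance from $t$ to a point of $J_x$. If $x$ and $y$ are the first and last labels of a set $L$ along the path, then
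\begin{equation}\label{eq:line}
w(A|L)\le d(x)+d(y).
\end{equation}
For any $b>0$, the set of $t$ with $d(x)<b$ has length at least $2b-w_x$.

For $rSPR$, put $r(x)=(\frac12-d(x))_+$. By \eqref{eq:line}, Lemma~\ref{lem:onetree} applies with $k=2$ and $\rho=\frac12$. Also $r$ vanishes unless $t\in[-\frac12,W+\frac12]$, and
$$ \int r(x)\,dt\ge\int_0^{1/2}(1-2h-w_x)\,dh=\frac14-\frac{w_x}2 . $$
Hence $\frac n4-W\le(W+1)(H+\frac12)$. It follows that $\frac n4\le(W+1)(H+\frac32)$, and so $W+H\ge\sqrt n-\frac52$.

For $TBR$, put $r(x)=\min\{\frac12,(\frac34-d(x))_+\}$. Let $L$ be a triple on which $r$ is positive, with first and last labels $x$ and $y$. By \eqref{eq:line},
$$ \sum_{z\in L}r(z)\le\tfrac12+\tfrac32-d(x)-d(y)\le2-w(A|L)\le w(B|L). $$
So Lemma~\ref{lem:onetree} applies with $k=3$ and $\rho=\frac12$. This time $r$ vanishes unless $t\in[-\frac34,W+\frac34]$, and
$$ \int r(x)\,dt\ge\int_0^{1/2}\Big(\frac32-2h-w_x\Big)\,dh=\frac12-\frac{w_x}2 . $$
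Hence $\frac n2-W\le(W+\frac32)(\frac43H+1)$. It follows that $\frac{3n}8\le(W+\frac32)(H+\frac32)$, and so $W+H\ge\sqrt{3n/2}-3$.
\end{proof}

Every restriction $A_Y$ of a caterpillar is a caterpillar. So Lemma~\ref{lem:round} and \eqref{eq:dist} turn Lemma~\ref{lem:caterpillar} into the two upper bounds in Theorem~\ref{thm:radius}.

\section{Lower Bound for the Diameter}

Both constructions in this section arrange the labels in a grid, as in \cite{ding}. We hang the columns and the rows as subtrees, shaped so that every compatible set has to use many of their top vertices.

\begin{lem}\label{lem:rooted}
If $n=m^2$ with $m\ge2$, then there are $A,B\in\B(X)$ with $g_{rSPR}(A,B)\le m$.
\end{lem}
\begin{proof}
(by construction) Take the labels $(i,j)$ with $i,j\in[m]$. Define the \emph{columns} and \emph{rows}
$$ P_i=\langle(i,m),\dots,(i,1)\rangle,\qquad Q_j=\langle(m,j),\dots,(1,j)\rangle, $$
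and let $A=\langle P_1,\dots,P_m\rangle$ and $B=\langle Q_1,\dots,Q_m\rangle$. A \emph{cluster} of a set $L$ in a tree is the set of labels of $L$ below some vertex. A compatible set has the same clusters in $A$ as in $B$. Let $L$ be compatible.

No column holds three labels of $L$. Indeed, suppose that three labels in one column lie in rows $j_1<j_2<j_3$. This triple has the cluster with rows $\{j_2,j_3\}$ in $A$, but the cluster with rows $\{j_1,j_2\}$ in $B$.

At most one column holds two labels of $L$. Otherwise we have four labels forming two pairs, and each pair is a cluster of the four in $A$. Take a pair containing a label with the largest row number $j$ among the four. Its other label lies in an earlier row. So in $B$ the lowest common ancestor of this pair is the top of $\langle Q_1,\dots,Q_j\rangle$. All four labels lie below this vertex, so the pair is not a cluster in $B$.

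Thus $|L|-1$ is at most the number of columns met by $L$. By symmetry, it is also at most the number of rows met.

Let $t(L)$ count the top vertices of columns in $A|L$ together with the top vertices of rows in $B|L$. If $L$ meets at least two columns, then $A|L$ contains the top vertex of each of them, and similarly for rows. So if $L$ meets at least two of each, then $|L|-1\le t(L)/2$. If $L$ lies in one column or in one row, then $|L|=2$ and $t(L)\ge2$, so the same inequality holds. The numbers $t(L)$ in a packing sum to at most $2m$.
\end{proof}

For $TBR$ all triples are compatible, and we need a different grid.

\begin{lem}\label{lem:unrooted}
If $n=3m^2$ with $m\ge1$, then there are $A,B\in\B(X)$ with $g_{TBR}(A,B)\le2m$.
\end{lem}
\begin{proof}
(by construction) Take the labels $(i,j,t)$ with $i,j\in[m]$ and $t\in\{1,2,3\}$. Let $P_{it}$ be any rooted binary tree on $\{(i,j,t):j\in[m]\}$, and let $Q_{jt}$ be any rooted binary tree on $\{(i,j,t):i\in[m]\}$. Put
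$$ P_i=((P_{i1},P_{i2}),P_{i3}),\qquad Q_j=((Q_{j1},Q_{j3}),Q_{j2}), $$
and let $A=\langle P_1,\dots,P_m\rangle$ and $B=\langle Q_1,\dots,Q_m\rangle$.

Let $L$ be compatible. For four distinct labels of $L$, the path between the first two and the path between the last two are disjoint in $A$ if and only if they are disjoint in $B$.

Suppose that $L$ meets $k$ of the trees $P_i$ and $l$ of the trees $Q_j$. Form a bipartite graph $\Gamma$ on these $k+l$ trees, with an edge $P_iQ_j$ whenever $L$ contains a label $(i,j,t)$. The \emph{multiplicity} of the edge is the number of such labels. Call an edge \emph{multiple} if its multiplicity is at least $2$, and \emph{central} if it shares an end with every other edge. We make three observations.
\begin{itemize}
\item[(i)] \emph{No two multiple edges share an end.} Suppose that $P_iQ_j$ and $P_iQ_{j'}$ are multiple, and take a pair of labels from each. In $B$ the two paths lie in $Q_j$ and $Q_{j'}$, so they are disjoint. In $A$ both contain the top of $(P_{i1},P_{i2})$, a contradiction. The case of a common end $Q_j$ is symmetric.
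\item[(ii)] \emph{An edge of multiplicity $3$ is central.} Otherwise $L$ contains the three labels $x_t=(i,j,t)$ and a label $z$ in neither $P_i$ nor $Q_j$. The paths $x_1x_2$ and $x_3z$ are then disjoint in $A$, but not in $B$.
\item[(iii)] \emph{An edge is central or has an end of degree $1$.} For the edge $P_iQ_j$, consider the labels of $L$ in $P_i$, and the labels of $L$ in $Q_j$. Each of these sets is either $L$ or one side of an edge of $A/L\equiv B/L$. They intersect, so either their union is $L$ or one contains the other.
\end{itemize}

If $\Gamma$ has a central edge then it is a tree, with $k+l-1$ edges. By (i) it has at most two multiple edges. By (i) and (ii), an edge of multiplicity $3$ is the only multiple edge. So $|L|\le k+l+1$.

If $\Gamma$ has no central edge, then by (iii) it is a disjoint union of stars, say $s$ of them. It has $k+l-s$ edges. By (i) and (ii), at most $s$ of these are multiple and none has multiplicity $3$. So $|L|\le k+l$.

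Let $t(L)$ count the top vertices of the $P_i$ in $A|L$ together with the top vertices of the $Q_j$ in $B|L$. We claim that $|L|-1\le t(L)$. We have $t(L)=k+l$, and hence the claim, unless $L$ lies in one of the two subtrees below the top of some $P_i$ or $Q_j$. By symmetry, suppose that this happens for $P_i$.

Then $\Gamma$ is a star with $l$ edges and none has multiplicity $3$, so $|L|\le l+1$ by (i). A subtree below the top of $P_i$ and a subtree below the top of $Q_j$ have at most one label in common. So $L$ lies in no subtree of the second kind, and $t(L)\ge l$. This proves the claim.

The numbers $t(L)$ in a packing sum to at most $2m$.
\end{proof}

For general $n$, take $m=\lceil\sqrt n\,\rceil$ in Lemma~\ref{lem:rooted} and $m=\lceil\sqrt{n/3}\,\rceil$ in Lemma~\ref{lem:unrooted}, and delete the surplus labels. Then \eqref{eq:dist} gives the two explicit lower bounds in Theorem~\ref{thm:diameter}.

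\section{Lower Bound for the Radius}

\begin{lem}\label{lem:radius}
For every $A\in\B(X)$ there is a $B\in\B(X)$ with $g_{TBR}(A,B)\le2\sqrt n+1$.
\end{lem}
\begin{proof}
(by construction) Let $q=\lceil\sqrt n\,\rceil$. By Lemma~\ref{lem:divide}, we can delete at most $n/q\le\sqrt n$ edges from $A$ so that each component holds at most $2q$ labels. Embed $A$ in the plane, and list the labels of each component in their order around the tree. For $i\in[2q]$, let \emph{class} $i$ consist of the $i$th labels of all the components. Add one dummy leaf to each empty class.

Let $C_i$ be any rooted binary tree on class $i$. Put
$$Q_j=(C_j,C_{j+q})\ \text{ for }j\in[q],\qquad B^+=\langle Q_1,\dots,Q_q\rangle,\qquad B=B^+/X.$$
Spans that are disjoint in $B$ are disjoint in $B^+$.

Take an optimal packing and apply Lemma~\ref{lem:cut} to the deleted edges, losing at most $\sqrt n$. Each resulting set $L$ lies in one component, so it has at most one label in each class. Hence $B^+|L$ contains the top vertex of every $Q_j$ that $L$ meets.

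At most one $Q_j$ holds two labels of $L$. Indeed, suppose that $Q_j$ and $Q_{j'}$ both do, where $j<j'$. The paths joining the two pairs are disjoint in $B$. In $A$ the four labels occur in the order $j<j'<j+q<j'+q$, so the paths meet by planarity. This contradicts compatibility.

Thus $|L|-1$ is at most the number of top vertices of the $Q_j$ in $B^+|L$. So the resulting packing has value at most $q\le\sqrt n+1$.
\end{proof}

By \eqref{eq:dist} we get $R_{TBR}(n)\ge n-2\sqrt n-2$, which is the lower bound in Theorem~\ref{thm:radius}.

\section{Convergence for the Diameter}\label{sec:limit}

Fix $\chi\in\{TBR,rSPR\}$ and define
\begin{equation}\label{eq:c}
c_\chi=\inf_{n\ge2}\ \min_{A,B\in\B([n]\cup\{0\})}\frac{g^*_\chi(A,B)+2}{\sqrt n}.
\end{equation}
By Lemma~\ref{lem:area}, $c_\chi>0$. The next lemma shows that any one pair of trees can be enlarged without losing its quality.

\begin{lem}\label{lem:product}
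Let $A,B\in\B(X)$ and let $k\ge2$. Then there are trees $A',B'$ with $nk^2$ labels such that
$$ g(A',B')\le k\,(g^*(A,B)+2). $$
\end{lem}
\begin{proof}
(by construction) Take the labels $(x,i,j)$ with $x\in[n]$ and $i,j\in[k]$. To form $P_i$, take a copy of $A$ without its root, and replace each leaf $x$ by any rooted binary tree on $\{(x,i,j):j\in[k]\}$. Form $Q_j$ from $B$ in the same way, using the sets $\{(x,i,j):i\in[k]\}$. Let $A'=\langle P_1,\dots,P_k\rangle$ and $B'=\langle Q_1,\dots,Q_k\rangle$.

Take an optimal packing for $A'$ and $B'$. Apply Lemma~\ref{lem:cut} to the $2k$ edges immediately above the $P_i$ and the $Q_j$, losing at most $2k$. Each resulting set has the form $L\times\{i\}\times\{j\}$ with $L\subseteq[n]$. Restricting $A'$ and $B'$ to $[n]\times\{i\}\times\{j\}$ gives copies of $A$ and $B$, so $L$ is compatible for $A$ and $B$.

Copy an optimal cover for $A$ and $B$ onto every $P_i$ and every $Q_j$, giving weight $0$ to all other vertices. The total weight is $kg^*(A,B)$. The two spans of $L\times\{i\}\times\{j\}$ together have weight at least $|L|-1$. Since the spans in a packing are disjoint, the resulting packing has value at most $kg^*(A,B)$.
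\end{proof}

By \eqref{eq:c}, every pair of trees satisfies the hypothesis of Lemma~\ref{lem:round} with $\alpha=c_\chi$ and $\beta=2$. So by \eqref{eq:dist},
$$ \liminf_{N\to\infty}\frac{N-D_\chi(N)}{\sqrt N}\ge c_\chi . $$
In the other direction, fix $A$ and $B$ with $n$ labels. For $N>n$, apply Lemma~\ref{lem:product} with $k=\lceil\sqrt{N/n}\,\rceil$ and delete all but $N$ labels. By \eqref{eq:dist},
$$ \limsup_{N\to\infty}\frac{N-D_\chi(N)}{\sqrt N}\le\frac{g^*_\chi(A,B)+2}{\sqrt n}. $$
Taking the infimum over $n$, $A$ and $B$ shows that $D_\chi(N)=N-(c_\chi+o(1))\sqrt N$. The bounds on $c_\chi$ follow from Sections 3 and 5, and this completes the proof of Theorem~\ref{thm:diameter}.

\begin{thebibliography}{9}

\bibitem{allen}
B. Allen, M. Steel:
Subtree transfer operations and their induced metrics on evolutionary trees,
Ann. Comb. \textbf{5} (2001) 1--15.

\bibitem{atkins}
R. Atkins, C. McDiarmid:
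Extremal distances for subtree transfer operations in binary trees,
Ann. Comb. \textbf{23} (2019) 1--26. The constants in \eqref{eq:old} are quoted from arXiv:1509.00669.

\bibitem{bevan}
D. Bevan, C. Homberger, B.E. Tenner:
Prolific permutations and permuted packings: downsets containing many large patterns,
J. Comb. Theory, Ser. A \textbf{153} (2018) 98--121.

\bibitem{bordewich}
M. Bordewich, C. Semple:
On the computational complexity of the rooted subtree prune and regraft distance,
Ann. Comb. \textbf{8} (2004) 409--423.

\bibitem{ding}
Y. Ding, S. Gr\"unewald, P.J. Humphries:
On agreement forests,
J. Comb. Theory, Ser. A \textbf{118} (2011) 2059--2065.

\bibitem{frohn}
M. Frohn, S. Kelk, S. Vychytilova:
A branch-\&-price approach to the unrooted maximum agreement forest problem,
arXiv:2410.04122.

\bibitem{haxell}
P.E. Haxell, V. R\"odl:
Integer and fractional packings in dense graphs,
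Combinatorica \textbf{21} (2001) 13--38.

\bibitem{olver}
N. Olver, F. Schalekamp, S. van der Ster, L. Stougie, A. van Zuylen:
A duality based 2-approximation algorithm for maximum agreement forest,
arXiv:1811.05916.

\end{thebibliography}
\end{document}
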